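\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\SL}{SL}

\title{Tutte Partitions with Multiplicity and the Tutte Polynomial\\ of an Arbitrary $q$-Matroid}
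\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $q$-matroid has a family of prime-free minors, with independent bottoms and spanning tops, that covers all subspaces equally often. This gives a combinatorial definition of the Tutte polynomial of an arbitrary $q$-matroid, as sought by Byrne and Fulcher, together with the non-negativity of its coefficients and a deletion-contraction formula. We prove that the covering multiplicity must in general be exponential in the dimension. We also study the largest dimension $N(q)$ in which every $q$-matroid has an ordinary Tutte partition. We show that $4\le N(q)\le p+2$ in characteristic $p$, so that $N(q)=4$ for all even $q$, and that $N(p)\geq5$ for a set of primes of density $7/8$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Tutte polynomial of a matroid is obtained from the rank generating polynomial by a change of variables, and the fact that its coefficients are non-negative is not visible from this description. Crapo \cite{Crapo} explained it by partitioning the Boolean lattice into intervals, one for each basis, in such a way that each interval contributes a single monomial.

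A $q$-matroid is a rank function on the lattice of subspaces of $\Fq^n$ that obeys the matroid rank axioms \cite{JP}. Its rank generating polynomial is defined as for matroids; see \cite{GLJ} for recent work on this invariant. The Tutte polynomial has proved harder to define. Bollen, Crapo and Jurrius \cite{BCJ} proposed to read it from a partition of the subspace lattice into prime-free minors. Byrne and Fulcher \cite{BF} identified the right class of partitions, called Tutte partitions, and showed that each of them yields the same polynomial, namely a convolution $\beta_q*\rho$ of the rank generating polynomial $\rho$. Their existence theorem states that a Tutte partition exists provided that the subspace lattice has a \emph{proper interval decomposition}. They also found a $q$-matroid on $\F_2^5$ with no Tutte partition, and suggested in \cite[Section 9]{BF} that relaxing the partition requirement should lead to a definition that covers all $q$-matroids.

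Proper interval decompositions were studied by Hitzemann and Hochst\"attler \cite{HH}, who proved that $\F_2^n$ has one only for $n\le4$ and constructed one for $\F_3^5$; see also \cite{Pet}. Srinivasan \cite{Sri} found a linear-algebraic substitute that exists for all $q$ and $n$. The classification of the pairs $(q,n)$ that admit such a decomposition is recorded as open in \cite{BF}.

In this paper we remove the hypothesis from the existence theorem by allowing the intervals to cover every subspace the same number $\lambda$ of times. Our principal result is that every $q$-matroid of rank $k$ and nullity $\ell$ has such a $\lambda$-fold Tutte partition with $\lambda=q^{k\ell-\min(k,\ell)}$, and that every $\lambda$-fold Tutte partition yields $\beta_q*\rho$. It follows that this polynomial always has non-negative coefficients. We also characterise it by a deletion-contraction formula that holds for all $q$-matroids.

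We then show that multiplicities are unavoidable in every characteristic $p$. For fixed $q$ and $k\geq1$, the multiplicity needed in the worst case is $q^{\Theta(n)}$. Moreover, if $n\geq8\sqrt p\,\min(k,\ell)+1$, then only the prime-free $q$-matroids have ordinary Tutte partitions.

Finally, we examine the range of the original theorem. Its hypothesis and its conclusion both hold precisely when $n$ is at most a threshold $N(q)$, and we prove that
\[
4\le N(q)\le\min\{p+2,\ 8\sqrt p+1\}\qquad\text{for all }q.
\]
This completes the classification of proper interval decompositions in characteristic $2$ and, together with the example of \cite{HH}, over $\F_3$. Using Hermitian lattices, we also construct decompositions of $\F_p^5$ for all primes $p\geq5$ outside three residue classes modulo $84$. We do not determine $N(q)$ for odd $q>3$.

Section~\ref{sec:prelim} recalls the results that we need from \cite{BCJ,BF}. In Section~\ref{sec:mult} we construct Tutte partitions with multiplicity, and in Section~\ref{sec:poly} we apply them to the Tutte polynomial. Section~\ref{sec:obst} contains the two obstructions to small multiplicity. Section~\ref{sec:ordinary} is devoted to $N(q)$, and Section~\ref{sec:open} describes what remains open.

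\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix a prime power $q=p^s$, where $p$ is prime, and an $n$-dimensional $\Fq$-space $V$ with subspace lattice $\mL=\mL(V)$. \emph{Atoms} are subspaces of dimension $1$ and \emph{coatoms} are subspaces of codimension $1$. For $A\le B$, the interval $[A,B]=\{X:A\le X\le B\}$ has \emph{bottom} $A$, \emph{top} $B$ and \emph{length} $\dim B-\dim A$. Members of a multiset are always counted with multiplicity.
\end{notation}

\begin{definition}
A \emph{$q$-matroid} on $V$ is a pair $M=(\mL,r)$, where $r:\mL\to\Z$ is increasing, $0\le r(X)\le\dim X$, and $r(X+Y)+r(X\cap Y)\le r(X)+r(Y)$ for all $X,Y\in\mL$. The \emph{nullity} of $X$ is $\nu(X)=\dim X-r(X)$, and the rank and nullity of $M$ are those of $V$. A subspace $X$ is \emph{independent} if $\nu(X)=0$ and \emph{spanning} if $r(X)=r(V)$. A \emph{loop} is an atom that is not independent, and a \emph{coloop} is a coatom that is not spanning.
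\end{definition}

The \emph{minor} $M(I)$ on $I=[A,B]$ has rank function $X\mapsto r(X)-r(A)$. We denote its rank and nullity by $r_I$ and $\nu_I$, and we write $M(B)=M([0,B])$ and $M/A=M([A,V])$. If $A$ is independent and $B$ is spanning, then
\begin{equation}\label{eq:type}
r_I=r(V)-\dim A,\qquad \nu_I=\dim B-r(V).
\end{equation}

\begin{definition}[\cite{BCJ,BF}]
An interval $[A,B]$ of length $2$ is a \emph{prime diamond} if $r(X)=r(A)+1$ whenever $A<X\le B$. A $q$-matroid without prime diamonds is \emph{prime-free}. We call $I$ a \emph{Tutte interval} of $M$ if its bottom is independent, its top is spanning, and $M(I)$ is prime-free. A \emph{Tutte partition} of $M$ is a partition of $\mL$ into Tutte intervals.
\end{definition}

The dual $M^*$ is given by $r^*(X^\perp)=\nu(V)-\nu(X)$. Duality exchanges rank and nullity, and $[A,B]\mapsto[B^\perp,A^\perp]$ takes the prime diamonds and Tutte intervals of $M$ to those of $M^*$.

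\begin{definition}[\cite{HH}]
Let $n\geq2$. A \emph{proper interval decomposition} of $\mL$ is a partition into $[0,H]$, $[e,V]$ and $q^{n-1}-1$ further intervals $[a,c]$, where $e$ and each $a$ are atoms, and $H$ and each $c$ are coatoms.
\end{definition}

The \emph{rank generating polynomial} of $M$ is $\rho(M)=\sum_{X\in\mL}x^{r(V)-r(X)}y^{\nu(X)}$. Let $P\mapsto\alpha_q*P$ be the $\Z$-linear map on $\Z[x,y]$ given by
\[
\alpha_q*x^ky^\ell=\sum_{i=0}^k\sum_{j=0}^\ell\qbin{k}{i}\qbin{\ell}{j}q^{(k-i)(\ell-j)}x^iy^j.
\]
It is unitriangular, and hence has an inverse $P\mapsto\beta_q*P$ on $\Z[x,y]$. An explicit formula for $\beta_q$ was conjectured in \cite{BCJ} and proved in \cite{BF}, but we shall not need it.

\begin{notation}
For every $q$-matroid $M$ we write $\tau(M):=\beta_q*\rho(M)\in\Z[x,y]$.
\end{notation}

The following results are in \cite[Sections 3 and 5]{BF}; the first is due to \cite{BCJ}.

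\begin{theorem}[\cite{BCJ,BF}]\label{thm:known}
Let $M$ be a $q$-matroid on $V$ of rank $k$ and nullity $\ell$.
\begin{enumerate}
\item If $M$ is prime-free, then $\rho(M)=\alpha_q*x^ky^\ell$.
\item If $M$ is not prime-free, then there are an atom $e$ and a coatom $H$ with $e\not\le H$, such that $H$ contains every loop and $e$ is contained in every coloop.
\item If $\mL$ has a proper interval decomposition, then $M$ has a Tutte partition.
\end{enumerate}
\end{theorem}

We call a pair $(e,H)$ as in Part 2 \emph{admissible} for $M$.

\section{Tutte partitions with multiplicity}\label{sec:mult}

The main result of this section is Theorem~\ref{thm:main}, an existence theorem with no hypothesis on $q$ or $n$. We follow the induction of \cite{BF}. The new point is that, instead of selecting $q^{n-1}-1$ disjoint intervals from an atom to a coatom, we use all of the candidates at once.

\begin{definition}
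Let $\lambda$ be a positive integer. A \emph{$\lambda$-fold Tutte partition} of $M$ is a multiset of Tutte intervals of $M$ such that every subspace of $V$ lies in exactly $\lambda$ members.
\end{definition}

\begin{notation}
For an atom $e$ and a coatom $H$ with $e\not\le H$, we let $\mF(e,H)$ be the set of intervals $[a,c]$ in which $a$ is an atom with $a\not\le H$ and $c$ is a coatom with $e\not\le c$.
\end{notation}

\begin{lemma}\label{lem:cover}
Let $n\geq2$. The intervals $[0,H]$ and $[e,V]$ are disjoint from each other and from all members of $\mF(e,H)$. Every subspace outside $[0,H]\cup[e,V]$ lies in exactly $q^{n-2}$ members of $\mF(e,H)$. Moreover, $|\mF(e,H)|=q^{n-2}(q^{n-1}-1)$.
\end{lemma}

\begin{proof}
The first statement is immediate. Suppose that $X\not\le H$ and $e\not\le X$, and let $d=\dim X$. Then $X$ contains $q^{d-1}$ atoms outside its hyperplane $X\cap H$. Dually, $q^{n-d-1}$ coatoms contain $X$ but not $e$. The two choices are independent, which gives $q^{n-2}$ intervals. For the last statement, apply this count to the $q^{n-1}-1$ atoms other than $e$ that lie outside $H$.
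\end{proof}

\begin{lemma}\label{lem:minors}
Let $M$ have rank $k$ and nullity $\ell$, and let $(e,H)$ be admissible. Then $[0,H]$, $[e,V]$ and all members of $\mF(e,H)$ have independent bottoms and spanning tops. The corresponding minors have rank and nullity $(k,\ell-1)$, $(k-1,\ell)$ and $(k-1,\ell-1)$, respectively, and each of their Tutte intervals is a Tutte interval of $M$.
\end{lemma}

\begin{proof}
An atom outside $H$ is not a loop, and a coatom that does not contain $e$ is not a coloop. The ranks and nullities follow from (\ref{eq:type}). If $A$ is independent and $B$ is spanning, then a member of $[A,B]$ is independent, or spanning, in $M([A,B])$ if and only if it is so in $M$. A diamond in $[A,B]$ is prime in the minor if and only if it is prime in $M$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $q$-matroid of rank $k$ and nullity $\ell$ has a $q^{k\ell-\min(k,\ell)}$-fold Tutte partition.
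\end{theorem}

\begin{proof}
Put $\gamma(k,\ell)=k\ell-\min(k,\ell)$ and $\lambda=q^{\gamma(k,\ell)}$. We use induction on $n=k+\ell$. If $M$ is prime-free, take $\lambda$ copies of $[0,V]$. Otherwise $k,\ell\geq1$, and we choose an admissible pair $(e,H)$. Note that
\[
\gamma(k,\ell-1)\le\gamma(k,\ell),\qquad\gamma(k-1,\ell)\le\gamma(k,\ell),\qquad\gamma(k-1,\ell-1)=\gamma(k,\ell)-(n-2).
\]
By Lemma~\ref{lem:minors} and induction, and after repeating members if necessary, $M(H)$ and $M/e$ have $\lambda$-fold Tutte partitions. Likewise, $M(I)$ has a $(\lambda/q^{n-2})$-fold Tutte partition for each $I\in\mF(e,H)$. Let $\mP$ be the sum of all of these multisets. Its members are Tutte intervals of $M$ by Lemma~\ref{lem:minors}, and every subspace lies in exactly $\lambda$ of them by Lemma~\ref{lem:cover}.
\end{proof}

\begin{remark}
For a matroid, $\mF(e,H)$ is empty and the construction gives an ordinary Tutte partition. This agrees with setting $q=1$ in Theorem~\ref{thm:main}.
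\end{remark}

\section{The Tutte polynomial of an arbitrary $q$-matroid}\label{sec:poly}

We now show that every Tutte partition with multiplicity yields the same polynomial. Together with Theorem~\ref{thm:main}, this provides the combinatorial definition asked for in \cite[Section 9]{BF}.

If $I$ has an independent bottom and a spanning top, then rank deficiencies and nullities in $M(I)$ agree with those in $M$, so that
\begin{equation}\label{eq:rho}
\rho(M(I))=\sum_{X\in I}x^{r(V)-r(X)}y^{\nu(X)}.
\end{equation}

\begin{theorem}\label{thm:poly}
For every $\lambda$-fold Tutte partition $\mP$ of $M$ we have
\[
\tau(M)=\frac1\lambda\sum_{I\in\mP}x^{r_I}y^{\nu_I}.
\]
In particular, the coefficients of $\tau(M)$ are non-negative integers for every $q$-matroid $M$.
\end{theorem}

\begin{proof}
Summing (\ref{eq:rho}) over $\mP$ and applying Part 1 of Theorem~\ref{thm:known} gives
\[
\lambda\rho(M)=\sum_{I\in\mP}\rho(M(I))=\alpha_q*\sum_{I\in\mP}x^{r_I}y^{\nu_I}.
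\]
Now apply $\beta_q$. The coefficients of $\tau(M)$ are integers by definition, and they are non-negative because some $\mP$ exists by Theorem~\ref{thm:main}.
\end{proof}

We therefore call $\tau(M)$ the \emph{Tutte polynomial} of $M$ in all cases. For their example on $\F_2^5$, Byrne and Fulcher used a matching to recover $\tau(M)$ from a set of overlapping intervals, each counted once. This can always be done.

\begin{corollary}
Every $q$-matroid $M$ has a set $\mathcal S$ of Tutte intervals with $\tau(M)=\sum_{I\in\mathcal S}x^{r_I}y^{\nu_I}$, in which no two intervals of the same rank and nullity share a bottom or a top.
\end{corollary}

\begin{proof}
Let $\mP$ be a $\lambda$-fold Tutte partition and write $\tau(M)=\sum\tau_{i,j}x^iy^j$. Regard the members of $\mP$ of rank $i$ and nullity $j$ as the edges of a bipartite multigraph between bottoms and tops. It has $\lambda\tau_{i,j}$ edges and maximum degree at most $\lambda$. By K\H{o}nig's edge-colouring theorem it is a union of $\lambda$ matchings, so it contains a matching of size $\tau_{i,j}$. Take one such matching for each $(i,j)$.
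\end{proof}

The axiom ($q$-P3) of a $q$-Tutte-Grothendieck invariant in \cite{BF} presupposes a proper interval decomposition. The following characterisation does not.

\begin{theorem}\label{thm:dc}
The Tutte polynomial is the unique function from the class of $q$-matroids to $\Z[x,y]$ with the following properties.
\begin{enumerate}
\item If $M$ is prime-free of rank $k$ and nullity $\ell$, then $\tau(M)=x^ky^\ell$.
\item If $M$ is not prime-free and $(e,H)$ is admissible, then
\[
\tau(M)=\tau(M(H))+\tau(M/e)+\frac1{q^{n-2}}\sum_{I\in\mF(e,H)}\tau(M(I)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first property is Part 1 of Theorem~\ref{thm:known}. By (\ref{eq:rho}) and Lemmas~\ref{lem:cover} and~\ref{lem:minors}, the second holds with $\rho$ in place of $\tau$, and we may apply $\beta_q$. Uniqueness follows by induction on $n$.
\end{proof}

\begin{example}\label{ex:rankone}
Let $L\le V$ have codimension $2$, and put $r(X)=0$ if $X\le L$ and $r(X)=1$ otherwise. The diamond $[L,V]$ is prime and there are no coloops, so any pair $(e,H)$ with $L\le H$ and $e\not\le H$ is admissible. The minor $M(H)$ is prime-free, and the other minors in Theorem~\ref{thm:dc} have rank $0$. Hence
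\[
\tau(M)=xy^{n-2}+y^{n-1}+(q^{n-1}-1)y^{n-2}.
\]
For $q=2$ and $n=5$ this is the $q$-matroid of \cite[Section 9]{BF} that has no Tutte partition. Eight copies each of $[0,H]$ and $[e,V]$, together with the $120$ members of $\mF(e,H)$, form an $8$-fold Tutte partition, which gives $xy^3+y^4+15y^3$.
\end{example}

\section{Obstructions to small multiplicity}\label{sec:obst}

This section shows that Theorem~\ref{thm:main} cannot hold with small multiplicities. Theorem~\ref{thm:exp} gives $q$-matroids that need an exponential multiplicity. Corollary~\ref{cor:primefree} shows that, in small rank or nullity, multiplicity $1$ is possible only in the trivial case.

\subsection{A divisibility condition}

\begin{lemma}\label{lem:div}
Let $L$ be a hyperplane of a space $W$, with $m=\dim L\geq1$. Let $\mathcal Q$ be a multiset of intervals $[a,B]$ of $\mL(W)$, where each $a$ is an atom outside $L$. If every subspace $X\not\le L$ of $W$ lies in exactly $\mu$ members of $\mathcal Q$, then $p^{\lfloor m/p\rfloor}$ divides $q\mu$.
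\end{lemma}

\begin{proof}
We have $\sum_{X\in[a,B]}y^{\dim X-1}=\alpha_q*y^{\dim B-1}$. Computing $\mu\sum_{X\not\le L}y^{\dim X-1}$ from $\mathcal Q$, and again from Lemma~\ref{lem:cover} applied to $W$ and $L$, we obtain
\[
\alpha_q*\sum_{[a,B]\in\mathcal Q}y^{\dim B-1}=\alpha_q*\mu\big(y^m+(q^m-1)y^{m-1}\big).
\]
Since $\alpha_q$ is invertible, every top $B$ has codimension at most $1$ in $W$.

Fix $w\in W\setminus L$. For $v,u\in L$, let $\Phi(v,u)$ be the number of members of $\mathcal Q$ with bottom $\langle w+v\rangle$ whose top contains $u$. Counting the members that contain $\langle w+v,u\rangle$ gives
\begin{equation}\label{eq:line}
\sum_{t\in\Fq}\Phi(v+tu,u)=\begin{cases}\mu&\text{if }u\neq0,\\ q\mu&\text{if }u=0.\end{cases}
\end{equation}

Let $c_1=0$, and let $c_2,\dots,c_p$ represent the cosets of the $(p-1)$-th powers in $\Fq^*$. For each $t\in\Fq$, one of the equations $c_i\xi^p=t\xi$ has a non-zero solution. Identify $L$ with $\Fq^m$, and let $S:L\to L$ act on each coordinate by one of the additive maps $\xi\mapsto c_i\xi^p$, using each of these at least $\lfloor m/p\rfloor$ times. Then the group $Z_t=\{u:Su=tu\}$ has order divisible by $p^{\lfloor m/p\rfloor}$ for every $t$. Putting $v=-Su$ in (\ref{eq:line}) and summing over $u$, we get
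\[
\sum_{t\in\Fq}\sum_{u\in L}\Phi(tu-Su,u)=\mu(q^m+q-1).
\]
Split the inner sum into cosets of $Z_t$. On each coset the first argument of $\Phi$ is constant, and a member with top $B$ contributes either $0$ or $|Z_t\cap B|$. As $B$ has index at most $q$ in $W$, the number $q|Z_t\cap B|$ is divisible by $|Z_t|$. Hence $p^{\lfloor m/p\rfloor}$ divides $q\mu(q^m+q-1)$, and the last factor is prime to $p$.
\end{proof}

\begin{definition}
Let $k,\ell\geq1$ and $n=k+\ell$. Choose $L\le C\le V$ with $\dim L=\ell-1$ and $\dim C=\ell+1$. Put $\delta(X)=1$ if $C\le X+L$ and $\delta(X)=0$ otherwise. We define $M_{k,\ell}$ by
\[
r(X)=\dim(X+L)-\dim L-\delta(X).
\]
\end{definition}

This function is increasing and satisfies $0\le r(X)\le\dim X$. It is submodular on $[L,V]$ because $\delta$ is supermodular there. It is then submodular on $\mL$, since $r(X)=r(X+L)$ and $X\cap Y\le(X+L)\cap(Y+L)$. Thus $M_{k,\ell}$ is a $q$-matroid of rank $k$ and nullity $\ell$, in which $[L,C]$ is a prime diamond. The $q$-matroid of Example~\ref{ex:rankone} is $M_{1,n-1}$.

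\begin{theorem}\label{thm:exp}
If $M_{k,\ell}$ has a $\lambda$-fold Tutte partition, then $p^{\lfloor(\ell-1)/p\rfloor}$ divides $q^2\lambda$.
\end{theorem}

\begin{proof}
We may assume that $\ell\geq2$. Since $r(L)=0$, each of the $\lambda$ members that contain $L$ has bottom $0$, so these are all of the members with bottom $0$. Let $[0,B]$ be one of them. It is prime-free, so $C\not\le B$. Hence $k=r(B)=\dim B-(\ell-1)$, and $B$ is a coatom. Therefore $B$ contains exactly one of the $q+1$ subspaces $W$ with $L<W<C$. Let $\lambda_W$ be the number of members $[0,B]$ with $W\le B$, so that $\sum_W\lambda_W=\lambda$.

Fix $W$. A subspace $X\le W$ with $X\not\le L$ satisfies $X+L=W$, and so it lies in exactly $\lambda_W$ members with bottom $0$. Since $r(W)=1$, the bottom of any other member containing $X$ is an atom of $W$ outside $L$. Intersecting the members that have such bottoms with $[0,W]$, we may apply Lemma~\ref{lem:div} with $\mu=\lambda-\lambda_W$. Thus $p^{\lfloor(\ell-1)/p\rfloor}$ divides $\sum_Wq(\lambda-\lambda_W)=q^2\lambda$.
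\end{proof}

For fixed $q$ and $k\geq1$, Theorems~\ref{thm:main} and~\ref{thm:exp} show that the least multiplicity is $q^{\Theta(n)}$ in the worst case. By duality, the same holds for fixed nullity.

\subsection{A rank condition}

The next proof combines the rank bound for fooling sets \cite{DHS} with a $p$-rank estimate of the kind that Blokhuis and Moorhouse \cite{BM} used for ovoids.

\begin{proposition}\label{prop:rank}
Let $M$ have rank $k$ and nullity $\ell$, and let $\kappa=\min(k,\ell)$. If $M$ is not prime-free and has a Tutte partition, then
\[
p^{n-1}\le\binom{n-1+\kappa(p-1)}{n-1}^2.
\]
\end{proposition}

\begin{proof}
By duality we may assume that $\kappa=\ell$, so that all tops have codimension at most $\kappa$. The part containing $0$ has a top other than $V$, and we choose coordinates so that the first coordinate vanishes on this top. For $v\in\Fq^{n-1}$, the atom $a_v=\langle(1,v)\rangle$ is then the bottom of a part $[a_v,B_v]$. Define a matrix $A$ over $\Fq$ by $A_{v,w}=1$ if $a_w\le B_v$ and $A_{v,w}=0$ otherwise. If $A_{v,w}=A_{w,v}=1$, then $a_v+a_w$ lies in both parts, so $v=w$. The entrywise product of $A$ and $A^T$ is therefore an identity matrix. It is a submatrix of $A\otimes A^T$, so $q^{n-1}\le(\operatorname{rank}A)^2$.

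Each row of $A$ is a function $\prod_{i=1}^\kappa(1-f_i(w)^{q-1})$, where the $f_i$ are affine. On expanding, it becomes a linear combination of functions $g\cdot g^p\cdots g^{p^{s-1}}$, where $g$ is a product of some of the $f_i^{p-1}$. It thus lies in the span of the functions $g_0g_1^p\cdots g_{s-1}^{p^{s-1}}$, where the $g_j$ are monomials of degree at most $\kappa(p-1)$ in $n-1$ variables. Hence $\operatorname{rank}A\le\binom{n-1+\kappa(p-1)}{n-1}^s$, and we take $s$-th roots.
\end{proof}

\begin{corollary}\label{cor:primefree}
Let $M$ have rank $k$ and nullity $\ell$, with $n\geq8\sqrt p\,\min(k,\ell)+1$. Then $M$ has a Tutte partition if and only if it is prime-free.
\end{corollary}

\begin{proof}
If $M$ is prime-free, then $\{[0,V]\}$ is a Tutte partition. Otherwise $\kappa\geq1$. Put $u=\kappa(p-1)/(n-1)$, so that $0<u\le(p-1)/(8\sqrt p)$. By the inequality $\binom{a+b}{a}\le(a+b)^{a+b}a^{-a}b^{-b}$, the binomial coefficient in Proposition~\ref{prop:rank} is at most $g(u)^{n-1}$, where $g(u)=(1+u)(1+1/u)^u$ is increasing. It suffices to check that $g(u)<\sqrt p$. For $p\geq17$ we have $g(u)<2.72(1+\sqrt p/8)<\sqrt p$. For $p\in\{7,11,13\}$ we have $g(u)<g(1/2)<2.6$. For $p=5,3,2$ we use $g(1/3)<2.2$, $g(1/6)<1.7$ and $g(1/10)<1.4$, respectively.
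\end{proof}

\section{A return to ordinary Tutte partitions}\label{sec:ordinary}

In this section we ask in which dimensions every $q$-matroid has a Tutte partition. We first reduce the question to one about $\mL$, and then treat the dimensions $4$, $p+3$ and $5$ in turn. The results are collected in Theorem~\ref{thm:N}.

\begin{definition}
A partition of $[A,B]$ into intervals is \emph{coarse} if all bottoms have dimension at most $\dim A+1$ and all tops have dimension at least $\dim B-1$.
\end{definition}

\begin{lemma}\label{lem:coarse}
Let $n\geq2$ and let $\mP$ be a coarse partition of $\mL$.
\begin{enumerate}
\item If $|\mP|>1$, then $\mP$ is a proper interval decomposition. Its bottoms are $0$ and the atoms outside $H$, and its tops are $V$ and the coatoms not containing $e$.
\item For any interval $J$, the non-empty sets $I\cap J$ with $I\in\mP$ form a coarse partition of $J$.
\end{enumerate}
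\end{lemma}

\begin{proof}
If $|\mP|>1$, the parts containing $0$ and $V$ are $[0,H]$ and $[e,V]$ for a coatom $H$ and an atom $e\not\le H$. An atom is the bottom of the part that contains it precisely when it lies outside $H$, so there are $q^{n-1}+1$ parts. The statement about tops is dual. Part 2 holds because a non-empty intersection $[A,B]\cap[A',B']$ equals $[A+A',B\cap B']$.
\end{proof}

The next proposition extends the example of \cite[Section 9]{BF} to all $q$ and $n$.

\begin{proposition}\label{prop:equiv}
For $n\geq2$, every $q$-matroid on $\Fq^n$ has a Tutte partition if and only if $\mL(\Fq^n)$ has a proper interval decomposition. If this holds for some $n\geq3$, then it holds for $n-1$.
\end{proposition}

\begin{proof}
One implication is Part 3 of Theorem~\ref{thm:known}. Conversely, let $\mP$ be a Tutte partition of $M_{1,n-1}$. By Theorem~\ref{thm:poly} and Example~\ref{ex:rankone}, $|\mP|>1$ and every part has nullity at least $n-2$. By (\ref{eq:type}), $\mP$ is coarse, so Lemma~\ref{lem:coarse} applies. For the last statement, intersect a proper interval decomposition with $[0,W]$, where $W$ is a coatom containing $e$.
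\end{proof}

\begin{notation}
We let $N(q)$ denote the supremum of the dimensions $n$ for which the equivalent conditions of Proposition~\ref{prop:equiv} hold.
\end{notation}

\subsection{Dimension four}

Over the real numbers, proper interval decompositions exist in all dimensions \cite{HH}; they can be obtained from an inner product. Over $\Fq$, anisotropic forms exist only in dimension at most $2$. We make up for this by changing the rule along a paraboloid.

\begin{proposition}\label{prop:four}
For every $q$, the lattice $\mL(\Fq^4)$ has a proper interval decomposition.
\end{proposition}

\begin{proof}
Choose an irreducible polynomial $z^2+c_1z+c_0$ over $\Fq$, and put $b(u,v)=u_1v_1+c_1u_1v_2+c_0u_2v_2$ for $u,v\in\Fq^2$. Then $b(u,u)\neq0$ for $u\neq0$. Write $V=\Fq\times\Fq^2\times\Fq$ and let $H$ be the kernel of the first coordinate. For an atom $a=\langle(1,v,t)\rangle$, let $B_a=a+D_a$, where
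\[
D_a=\begin{cases}\{(0,u,\sigma):\sigma=b(v,u)\}&\text{if }t\neq b(v,v),\\ \{(0,u,\sigma):b(u,v)=0\}&\text{if }t=b(v,v).\end{cases}
\]
Then $B_e=V$ for $e=\langle(1,0,0)\rangle$, and every other $B_a$ is a coatom.

We claim that each $2$-dimensional subspace $X\not\le H$ lies in exactly one interval $[a,B_a]$. Write $X=\langle(1,v,t),(0,u,\sigma)\rangle$. Its atoms outside $H$ are $a(\xi)=\langle(1,v+\xi u,t+\xi\sigma)\rangle$ for $\xi\in\Fq$, and we must show that $(0,u,\sigma)\in D_{a(\xi)}$ for exactly one $\xi$. If $u=0$, this holds precisely when $t+\xi\sigma=b(v,v)$, which has one solution.

Suppose that $u\neq0$. The equation $\sigma=b(v+\xi u,u)$ has a unique solution, which we may take to be $\xi=0$. The equation $b(u,v+\xi u)=0$ has a unique solution $\xi_1$. Put
\[
f(\xi)=b(v+\xi u,v+\xi u)-(t+\xi\sigma)=f(0)+\xi\,b(u,v+\xi u).
\]
Then $f(\xi_1)=f(0)$. If this common value is non-zero, only $\xi=0$ has the required property. If it is zero, only $\xi=\xi_1$ has it. This proves the claim.

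If two distinct intervals $[a,B_a]$ and $[a',B_{a'}]$ met, both would contain $a+a'$. So these intervals are disjoint from one another, and they are also disjoint from $[0,H]$. By Lemma~\ref{lem:cover}, two intervals of length $3$ and $q^3-1$ intervals of length $2$ have $|\mL|$ elements in total, so we have a partition.
\end{proof}

\subsection{Dimension $p+3$}

We now find a congruence modulo $p$ that no proper interval decomposition can satisfy.

\begin{notation}
In this subsection $n=p+3$, $\K$ is the algebraic closure of $\F_p$, and $\mC=\{(a,c)\in\K^n\times\K^n:a\cdot c=0\}$. The group $\SL_n(\K)$ acts on $\mC$ by $g(a,c)=(ga,g^{-T}c)$. For $z,w\in\K^n$ we define functions on $\mC$ by
\[
F_{z,w}(a,c)=\big((a\cdot w)(z\cdot c)\big)^{p-1},\qquad E_{z,w}(a,c)=\big((a\cdot w)(z\cdot c)\big)^{q-1}.
\]
We let $\mH$ be the $\K$-span of the functions $F_{z,w}$ with $z\cdot w=0$.
\end{notation}

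\begin{lemma}\label{lem:harmonic}
We have $F_{z,w}\in\mH$ for all $z,w\in\K^n$.
\end{lemma}

\begin{proof}
Let $\phi$ be a linear functional on the space of functions on $\mC$ that vanishes on $\mH$. Then $P(z,w)=\phi(F_{z,w})$ is a bihomogeneous polynomial of bidegree $(p-1,p-1)$, and we must show that $P=0$. Let $\Delta=\sum_i\partial_{z_i}\partial_{w_i}$. Applying $\Delta$ to $F_{z,w}(a,c)$ produces a factor $a\cdot c$, so $\Delta P=0$. Also, $P$ vanishes wherever the irreducible polynomial $Q=z\cdot w$ does, so $Q$ divides $P$.

Suppose that $P\neq0$, and write $P=Q^jP_1$ with $Q\nmid P_1$. Then $1\le j\le p-1$, and $P_1$ has bidegree $(m,m)$, where $m=p-1-j$. By the product rule and Euler's identity,
\[
0=\Delta P=j(n+j-1+2m)\,Q^{j-1}P_1+Q^j\Delta P_1.
\]
Since $n+j-1+2m=3p-j$, this gives $j^2P_1=Q\Delta P_1$, which contradicts $Q\nmid P_1$.
\end{proof}

To pass from $\K$ to $\Fq$, we use two standard results. The first is in \cite[II.2.2--2.4]{Jantzen}, and the second combines Steinberg's tensor product and restriction theorems \cite{Steinberg}.

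\begin{theorem}[\cite{Jantzen,Steinberg}]\label{thm:steinberg}
Let $G=\SL_n(\K)$, with fundamental weights $\omega_1,\dots,\omega_{n-1}$.
\begin{enumerate}
\item In a $G$-module induced from a character of the lower triangular group, any eigenvector of the upper triangular group generates a simple submodule, whose highest weight is the weight of that vector.
\item If $U$ is a simple $G$-module of highest weight $\sum m_i\omega_i$ with $0\le m_i\le p-1$, then the tensor product of Frobenius twists $U\otimes U^{(1)}\otimes\cdots\otimes U^{(s-1)}$ is a simple $\K\SL_n(\Fq)$-module.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:span}
Every function $E_{z,w}$ is a $\K$-linear combination of functions $E_{z',w'}$ with $z',w'\in\Fq^n\setminus\{0\}$ and $z'\cdot w'=0$.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. The group $G$ is transitive on the pairs in $\mC$ with $a,c\neq0$, and the members of $\mH$ have bidegree $(p-1,p-1)$. Hence $f\mapsto\big(g\mapsto f(g(\epsilon_n,\epsilon_1))\big)$ embeds $\mH$ in a module induced from a character of the lower triangular group. The module $\mH$ is generated by $F_{\epsilon_1,\epsilon_n}$, which is an eigenvector of the upper triangular group of weight $(p-1)(\omega_1+\omega_{n-1})$. So $\mH$ is simple with this highest weight.

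Let $\mH'$ be the span of the products $f_0f_1^p\cdots f_{s-1}^{p^{s-1}}$ with all $f_j\in\mH$. It is a non-zero quotient of $\mH\otimes\mH^{(1)}\otimes\cdots\otimes\mH^{(s-1)}$, and so it is a simple $\K\SL_n(\Fq)$-module. By Lemma~\ref{lem:harmonic}, it contains $E_{z,w}=\prod_{j=0}^{s-1}F_{z,w}^{p^j}$ for all $z,w$. The functions $E_{z',w'}$ in the statement span a non-zero $\SL_n(\Fq)$-invariant subspace of $\mH'$, which must be all of $\mH'$.
\end{proof}

\begin{proposition}\label{prop:p3}
The lattice $\mL(\Fq^{p+3})$ has no proper interval decomposition.
\end{proposition}

\begin{proof}
Suppose that $\mP$ is one, with parts $[0,H]$, $[e,V]$ and $[\langle a_i\rangle,c_i^\perp]$ for $1\le i\le q^{n-1}-1$. For non-zero $z,w\in\Fq^n$, put $\Sigma(z,w)=\sum_iE_{z,w}(a_i,c_i)$. Modulo $p$, this is the number of parts $[A,B]$ for which both $A\not\le w^\perp$ and $z\notin B$.

Suppose that $z\cdot w=0$. A part $[A,B]$ has neither of these two properties precisely when it meets $J=[\langle z\rangle,w^\perp]$, an interval of length $n-2\geq3$. By Lemma~\ref{lem:coarse}, the number of such parts is $1$ or $q^{n-3}+1$. By the same lemma, the number of parts with $A\not\le w^\perp$ is $0$ or $q^{n-1}-q^{n-2}$, and so is the number with $z\notin B$. Since $|\mP|=q^{n-1}+1$, inclusion-exclusion gives $\Sigma(z,w)=0$.

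By Lemma~\ref{lem:span}, it follows that $\Sigma(z,w)=0$ for all non-zero $z,w\in\Fq^n$. However, if $e=\langle z\rangle$ and $H=w^\perp$, then every summand is $1$, and $\Sigma(z,w)=q^{n-1}-1\neq0$ in $\K$.
\end{proof}

\subsection{Dimension five}

Conway, Kleidman and Wilson \cite{CKW} constructed ovoids by reducing modulo $p$ those vectors of the lattice $E_8$ that have a given norm and satisfy a congruence. We adapt their idea to Hermitian lattices of rank $5$.

\begin{notation}
In this subsection $(K,\theta,d)$ is one of
\[
(\Q(i),\,1+i,\,2),\qquad(\Q(\sqrt{-3}),\,\sqrt{-3},\,3),\qquad(\Q(\sqrt{-7}),\,\sqrt{-7},\,7).
\]
The ring of integers $\mO$ of $K$ is a principal ideal domain, and $\mO/\theta\mO=\F_d$. A \emph{unimodular Hermitian lattice} is a free $\mO$-module $\Lambda$ with a positive definite Hermitian form $h:\Lambda\times\Lambda\to\mO$ of Gram determinant $1$. The form induces a symmetric bilinear form of determinant $1$ on $\Lambda/\theta\Lambda$.
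\end{notation}

We use the following classical facts. A positive definite unimodular $\Z$-lattice of rank $10$ is $\Z^{10}$ or $\Z^2\oplus E_8$, and an even one of rank $16$ has root system $E_8\oplus E_8$ or $D_{16}$ \cite[Chapter 16]{CS}. Each of the root systems $E_8$ and $D_{16}$ has a single conjugacy class of subsystems of type $A_6$ \cite{Dynkin}. Hence any such subsystem has the form $\{\epsilon_i-\epsilon_j\}$ inside a subsystem $\{\pm\epsilon_i\pm\epsilon_j\}$ of type $D_7$.

\begin{lemma}\label{lem:lattice}
Let $(\Lambda,h)$ be a unimodular Hermitian lattice of rank $5$. Let $T\le\Lambda/\theta\Lambda$ be a $2$-dimensional subspace with $T\le T^\perp$, and let $\Gamma'$ be the preimage of $T^\perp$ in $\Lambda$. Then $\Gamma'$ contains a vector $v$ with $0<h(v,v)<\sqrt d$, and any two such vectors are proportional over $K$.
\end{lemma}

\begin{proof}
The form on $T^\perp$ has rank $1$. For two such vectors $v$ and $w$, the integer $h(v,v)h(w,w)-|h(v,w)|^2$ is therefore divisible by $\theta$, and hence by $d$. It is non-negative and less than $d$, so it is zero, and $v$ and $w$ are proportional. It remains to prove existence.

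Let $d=2$. Then $(\Lambda,\operatorname{Re}h)$ is a unimodular $\Z$-lattice of rank $10$. Suppose that it is $\Z^{10}$. Up to units there are five vectors of norm $1$, and by the Cauchy-Schwarz inequality they form an orthonormal $\mO$-basis. In this basis $T$ is a self-orthogonal binary code of length $5$. Two distinct words of weight $4$ are not orthogonal, so $T$ is spanned by two words of weight $2$. Some coordinate thus vanishes on $T$, and the corresponding basis vector lies in $\Gamma'$. If instead the lattice is $\Z^2\oplus E_8$, then $\Lambda=\mO v\perp\Lambda_0$, where $h(v,v)=1$ and all norms in $\Lambda_0$ are even. Then $h(w,v)\equiv h(w,w)\pmod\theta$ for all $w\in\Lambda$, and so $v\in\Gamma'$.

Now let $d\in\{3,7\}$, and let $\Gamma$ be the preimage of $T$. With the form $b=\frac1d\operatorname{Tr}_{K/\Q}h$, it is an even $\Z$-lattice of rank $10$. Its dual is $\Gamma'$, because the different of $K$ is $\theta\mO$. The space $\Lambda/\theta\Lambda$ has determinant $1$ and is isometric to the orthogonal sum of two hyperbolic planes and $T^\perp/T$. Hence the group $\Gamma'/\Gamma$, of order $d$, has a generator $g$ with $h(g,g)\equiv1\pmod d$, that is, $b(g,g)\equiv2/d\pmod2$.

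Let $R$ be the root lattice $E_6$ if $d=3$ and $A_6$ if $d=7$. Then $R^*/R$ has order $d$ and a generator $g'$ of norm $2-2/d$. Adjoining $(g,g')$ to $\Gamma\oplus R$ gives an even unimodular lattice of rank $16$ inside $\Gamma'\oplus R^*$. If $d=3$, the roots of $R$ lie in an irreducible root system of rank at least $8$, so there is a root $(v,u)$ with $v,u\neq0$. The only norm in $E_6^*$ strictly between $0$ and $2$ is $4/3$, so $b(v,v)=2/3$ and $h(v,v)=1$. If $d=7$, let $(v,u)$ be the root $\epsilon_1+\epsilon_2$ of a subsystem $D_7$ as above. Then $u$ has norm $10/7$, so $b(v,v)=4/7$ and $h(v,v)=2<\sqrt7$.
\end{proof}

\begin{proposition}\label{prop:five}
If $p$ is an odd prime that splits in $K$, then $\mL(\F_p^5)$ has a proper interval decomposition.
\end{proposition}

\begin{proof}
Write $p=\pi\bar\pi$ and identify $\mO/\pi\mO$ with $\F_p$. Let $\Lambda=\mO^5$ with $h(v,w)=\sum v_i\bar w_i$, and choose $T$ and $\Gamma'$ as in Lemma~\ref{lem:lattice}. Such a $T$ exists: for odd $d$, a non-degenerate form of dimension $5$ has Witt index $2$, and for $d=2$ we may take $T=\langle11000,00110\rangle$.

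For $v\in\Lambda$, let $v'$ and $v''$ be the reductions of $v$ and $\bar v$ modulo $\pi$. The map $v\mapsto(v',v'')$ identifies $\Lambda/p\Lambda$ with $\F_p^5\times\F_p^5$, and $h(v,w)\equiv v'\cdot w''\pmod\pi$. For $X\le\F_p^5$, put
\[
\Lambda_X=\{v\in\Lambda:v'\in X,\ v''\in X^\perp\}.
\]
This is a submodule of index $p^5$. For $v,w\in\Lambda_X$, both $h(v,w)$ and its conjugate are divisible by $\pi$, so $p$ divides $h(v,w)$. It follows that $(\Lambda_X,h/p)$ is a unimodular Hermitian lattice. Since $p\neq d$, inclusion identifies $\Lambda_X/\theta\Lambda_X$ with $\Lambda/\theta\Lambda$, and the two induced forms differ by a non-zero scalar. Thus Lemma~\ref{lem:lattice} applies to $(\Lambda_X,h/p)$, with $\Gamma'\cap\Lambda_X$ in place of $\Gamma'$.

Let $S=\{v\in\Gamma':0<h(v,v)<p\sqrt d\}$. For $v\in S$, put
\[
I(v)=\{X:v\in\Lambda_X\}=\{X:\langle v'\rangle\le X\le(v'')^\perp\}.
\]
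By Lemma~\ref{lem:lattice}, every $X$ lies in some $I(v)$. Suppose that $X\in I(v)\cap I(w)$. Then $v$ and $w$ are proportional, so $t_1w=t_2v$, where $t_1=h(v,v)/p\in\{1,2\}$ and $t_2=h(w,v)/p\in\mO$. Every $\Lambda_Y$ has odd index, so $v\in\Lambda_Y$ implies $w\in\Lambda_Y$. By symmetry, $I(v)=I(w)$.

The distinct non-empty sets $I(v)$ therefore form a coarse partition of $\mL(\F_p^5)$. No $v\in S$ lies in $p\Lambda$, because $h(v,v)<p^2$. So no $I(v)$ is the whole lattice, and Lemma~\ref{lem:coarse} completes the proof.
\end{proof}

\begin{theorem}\label{thm:N}
For every power $q$ of a prime $p$ we have
\[
4\le N(q)\le\min\{p+2,\ 8\sqrt p+1\}.
\]
Moreover, $N(q)=4$ for all even $q$, $N(3)=5$, and $N(p)\geq5$ for every odd prime $p\not\equiv47,59,83\pmod{84}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:four}. The bound $p+2$ follows from Propositions~\ref{prop:equiv} and~\ref{prop:p3}, and it settles the case $p=2$. The other upper bound is Corollary~\ref{cor:primefree} applied to $M_{1,n-1}$. The lattice $\mL(\F_3^5)$ has a proper interval decomposition by \cite{HH}, so $N(3)=5$. Finally, a prime $p\geq5$ splits in none of the three fields $K$ only if $p\equiv11\pmod{12}$ and $p\equiv3,5,6\pmod7$. These are the three excluded classes, and Proposition~\ref{prop:five} covers the others.
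\end{proof}

\section{Towards a classification in odd characteristic}\label{sec:open}

Theorems~\ref{thm:main}, \ref{thm:poly} and~\ref{thm:dc} apply to all $q$-matroids, but two quantitative questions remain.

The first is the value of $N(q)$ for odd $q>3$, which is tied to a well-known problem in finite geometry. An \emph{ovoid} of the hyperbolic quadric $a\cdot c=0$ in $\Fq^n\times\Fq^n$ is a set of points of the quadric that meets every maximal totally singular subspace exactly once. Applying this to the subspaces $X\times X^\perp$ shows that the intervals $[\langle a\rangle,c^\perp]$, for $\langle(a,c)\rangle$ in the ovoid, form a proper interval decomposition. The ovoids of \cite{CKW,Kantor} thus give another proof of Proposition~\ref{prop:four}, except when $q\equiv1\pmod6$ is not prime. In the other direction, a bound on $N(q)$ independent of $q$ would exclude ovoids in all sufficiently large dimensions, which to our knowledge is open. We know of no $q$ with $N(q)\geq6$.

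The second is the least multiplicity when the rank and the nullity both grow. For $1\le k\le\ell$, our results place its worst case between $p^{\lfloor(\ell-1)/p\rfloor}/q^2$ and $q^{k(\ell-1)}$. We do not know whether the factor $k$ in the exponent is needed.

\end{document}
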